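\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\st}{\omega_{\mathrm{st}}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\inj}{\operatorname{inj}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Geometric boundedness of K\"ahler manifolds]{On the geometric
boundedness of K\"ahler manifolds that are proper over an affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symplectic manifold is ``geometrically bounded'' if it has a complete
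compatible metric with bounded curvature and positive injectivity radius.
We prove that every smooth closed subvariety of $\CC^N\times\PP^M$, with the
induced K\"ahler form, has this property, whatever the singularities of its
projection to $\CC^N$. It is in fact symplectomorphic to an analytic
polyhedron whose K\"ahler metric comes from a Lie structure at infinity.

For a K\"ahler manifold with a Hamiltonian circle action that extends to
$\CC^*$, and with a proper equivariant map to $\CC^N$ of positive weights, we
show that an invariant geometrically bounded structure exists exactly when the
moment map is proper. It can then be chosen biholomorphic to the given complex
structure. Thus moduli spaces of Higgs bundles, Nakajima quiver varieties and
conical symplectic resolutions are geometrically bounded for their non-exact
K\"ahler forms. We also obtain K\"ahler metrics with curvature $O(1/t)$ in the
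classes $c_1(L)+t\alpha$, for every semiample line bundle $L$ and every
K\"ahler class $\alpha$ on a compact manifold.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Holomorphic curves in an open symplectic manifold may escape to infinity, and
some hypothesis is needed to prevent this. The usual one goes back to Gromov
and Sikorav \cite{Gromov,Sikorav}. It asks for a compatible almost complex
structure whose metric is complete, with bounded curvature and positive
injectivity radius. Groman \cite{Groman1} has developed Floer theory on all
such \emph{geometrically bounded} manifolds. The hypothesis can be hard to
check, however, and it can fail for quite simple spaces. In
\cite[Questions 1.1 and 1.7]{Groman2}, Groman asks when a given symplectic
form has a geometrically bounded almost complex structure, and when a given
almost complex structure has a symplectic form that makes it geometrically
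bounded.

We answer both questions for a class of manifolds that is central in geometric
representation theory and gauge theory. These are the K\"ahler manifolds $X$
with a $\CC^*$-action and a proper equivariant holomorphic map
$\Psi:X\to\CC^N$. Among them are the moduli spaces of Higgs bundles
\cite{Hitchin}, the quiver varieties \cite{Nakajima}, all conical symplectic
resolutions, and the crepant resolutions of quotient singularities. The fibres
of $\Psi$ usually contain compact curves arbitrarily far out, so that $X$ is
not convex at infinity. Ritter and \v Zivanovi\'c \cite{RZ} constructed
symplectic cohomology for these spaces by means of a maximum principle. They
explain in \cite[Section 1.3]{RZ} that the hypotheses of Groman's construction
were a stumbling block, in part because the Riemannian geometry at infinity is
poorly understood.

As far as we know, geometric boundedness has been available only where there
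is an explicit model at infinity. This is so for manifolds that are convex at
infinity, and hence for affine varieties \cite{EG,CE}. It is also so for
Joyce's QALE spaces \cite{Joyce}, for the Hilbert schemes of points of $\CC^2$
by Carron \cite{Carron}, and for quiver varieties with properly generic
parameter, whose metric Dimakis and Rochon \cite{DR} have shown to be
quasi-asymptotically conical. In general there is no such model, and the
obvious metric does not work.

\begin{example}
Let $Z\to\PP^1$ be a projective elliptic surface with a nodal fibre, and let
$L$ be the pull-back of $\mathcal O(1)$. The total space $\pi:X\to Z$ of
$L^{-1}$ has a proper map $\Psi:X\to\CC^2$. Near the node, in suitable
coordinates $(x,y)$ on $Z$ and $v$ on the fibre of $\pi$, we have
$\Psi=(v,vxy)$. Add the pull-back of the Euclidean form to the pull-back of a
K\"ahler form on $Z$. The potential of the sum contains a multiple of
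$|v|^2|xy|^2$, and therefore its curvature grows like $|v|^2$ along $x=y=0$.
\end{example}

The trouble is that this metric stretches the base in directions in which
$\Psi$ is not a submersion. We shall stretch only where it is safe to do so.
Write $\Psi=(f_1,\dots,f_N)$ and choose radii $r_j$ of very different sizes.
At a boundary point of the polyhedron $P=\{|f_j|<r_j\}$, the functions $f_j$
that attain their bounds then have independent differentials. Adding to the
K\"ahler form a Poincar\'e metric in each variable $f_j$ gives $P$ a Lie
structure at infinity in the sense of Ammann, Lauter and Nistor \cite{ALN}.
The curvature is then a smooth tensor on the compact space $\overline P$. No
description of the singular fibres of $\Psi$ is needed.

Our first main result, Theorem \ref{thm.main}, says that $P$ is
symplectomorphic to $X$. It requires no group action, and it shows that every
smooth closed subvariety of $\CC^N\times\PP^M$ is geometrically bounded. When
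$\CC^*$ acts, we recover the complex manifold $X$ as a K\"ahler quotient of
$P\times\CC^*$. This produces complete K\"ahler metrics of bounded geometry on
$X$ itself (Theorem \ref{thm.kahler}). It also leads to our second main result,
Theorem \ref{thm.equivariant}: a given invariant K\"ahler form has an invariant
geometrically bounded structure if and only if its moment map is proper.

The method applies to compact manifolds as well. If $L$ is semiample and
$\alpha$ is a K\"ahler class, then $c_1(L)+t\alpha$ contains K\"ahler metrics
with curvature $O(1/t)$ and injectivity radius at least $c\sqrt t$
(Theorem \ref{thm.semiample}). Finally, the total space of $L^{-1}$ has a
K\"ahler metric of bounded geometry when $L$ is semiample, and has none unless
$L$ is nef. The latter statement extends the obstructions of
\cite[Theorems 1.8 and 1.9]{Groman2}.

We make no claim about the curvature of the hyperk\"ahler metrics of Hitchin
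and Nakajima: we keep their symplectic form and change the metric. Nor do we
treat the non-integrable $\CC^*$-manifolds that are also allowed in \cite{RZ}.

The paper is organized as follows. Section \ref{sec.poly} constructs the
polyhedra and their metrics. In Section \ref{sec.symp} we identify their
symplectic structure. Section \ref{sec.quot} gives conditions under which
K\"ahler reduction preserves bounded geometry. In Section \ref{sec.action} we
apply them to $\CC^*$-actions and to line bundles.

\section{Analytic polyhedra and Lie structures at infinity}\label{sec.poly}

In this section we fix the class of manifolds to be studied, and we find inside
each of them a domain with a K\"ahler metric of bounded geometry.

\subsection{Bounded geometry}
The complex structure of a complex manifold is denoted by $I$. The metric of a
K\"ahler form $\omega$ is $\omega(\cdot,I\cdot)$. We put
$d^c\varphi=-d\varphi\circ I$, so that $\iota_{\nabla\varphi}\omega=d^c\varphi$.
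The Euclidean form on $\CC^N$ is $\st=dd^c(|z|^2/4)$.

\begin{definition}
A Riemannian manifold has \emph{bounded geometry} if it is complete, its
injectivity radius is positive, and $\nabla^kR$ is bounded for every $k\ge0$.
An almost complex structure $J$ compatible with a symplectic form $\omega$ is
\emph{geometrically bounded} if $\omega(\cdot,J\cdot)$ is complete, with
bounded sectional curvature and positive injectivity radius. If such a $J$
exists, the symplectic manifold is also called geometrically bounded.
\end{definition}

By Klingenberg's lemma \cite{Petersen}, a complete manifold with sectional
curvature at most $K>0$ and no geodesic loop shorter than $\ell$ has
injectivity radius at least $\min(\pi/\sqrt K,\ell/2)$.

Let $\overline M$ be a compact manifold with corners, with interior $M$. A
\emph{Lie structure at infinity} on $M$ is a Lie algebra $\VV$ of vector fields
on $\overline M$, tangent to all faces, which is a locally free
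$C^\infty(\overline M)$-module and spans $TM$ at interior points. Thus
$\VV=\Gamma(A)$ for a vector bundle $A\to\overline M$ that extends $TM$. We
need the following result.

\begin{theorem}[{\cite[Section 3]{ALN}}]\label{thm.ALN}
Let $g$ be a metric on $M$ that extends to a smooth positive definite metric on
$A$. Then $g$ is complete, and $\nabla_\xi\eta\in\VV$ for all $\xi,\eta\in\VV$.
Consequently, a tensor field that extends to a smooth section of a tensor
bundle of $A$ is bounded together with all its covariant derivatives. This
applies to the curvature tensor.
\end{theorem}

\subsection{Proper maps to affine space}
From now on, $X$ is a connected complex manifold and
$\Psi=(f_1,\dots,f_N):X\to\CC^N$ is a proper holomorphic map.

\begin{definition}
The pair $(X,\Psi)$ is \emph{algebraic} if $X$ is a smooth quasi-projective
variety and $\Psi$ is a morphism. It is \emph{homogeneous} if $\CC^*$ acts
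holomorphically on $X$ and $\Psi(\lambda x)=\lambda^w\Psi(x)$ for some integer
$w\ge1$.

A closed real $(1,1)$-form $\omega$ on $X$ is \emph{admissible} if $\omega\ge0$
and
\[
 \omega_X:=\omega+\Psi^*\st
\]
is a K\"ahler form. No growth condition is imposed on $\omega$.
\end{definition}

If the $f_j$ have different positive weights, suitable powers of them form a
homogeneous pair. We always assume that $(X,\Psi)$ is algebraic or homogeneous.

\begin{example}\label{ex.alg}
Let $X\subset\CC^N\times\PP^M$ be a smooth connected closed subvariety, and let
$\Psi$ be the first projection. The pull-back $\omega$ of the Fubini--Study form
is admissible, and $\omega_X$ is the induced K\"ahler form. Every smooth
connected variety that is projective over an affine variety has such an
embedding.
\end{example}

\begin{example}\label{ex.hom}
The following spaces give homogeneous pairs; see \cite[Section 1.2]{RZ}.
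\begin{enumerate}[(a)]
\item Moduli spaces of stable Higgs bundles of coprime rank and degree, with
the Hitchin map and the action that rescales the Higgs field.
\item Smooth Nakajima quiver varieties with zero complex parameter, with the
map to the affine quotient and the action induced by scalar multiplication.
\item Smooth varieties with an equivariant projective morphism to an affine
cone. These include conical symplectic resolutions, projective crepant
resolutions of $\CC^n/G$, and semiprojective toric manifolds.
\end{enumerate}
In (a) and (b) we use the form $\omega_I$ of the hyperk\"ahler metric. In (c) we
use the form induced by an equivariant embedding in $\CC^N\times\PP^M$, with
positive weights on $\CC^N$. In each case the circle action is Hamiltonian with
proper moment map. In (a) and (b) this map is a multiple of the squared norm of
the Higgs field or of the representation \cite{Hitchin,Nakajima}.
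\end{example}

\subsection{Non-degenerate polyhedra}
For $r=(r_1,\dots,r_N)$ with $r_j>0$ we put
\[
 P=\{x\in X:|f_j(x)|<r_j\ \ \forall j\},\qquad
 \overline P=\{x\in X:|f_j(x)|\le r_j\ \ \forall j\}.
\]
The set $\overline P$ is compact. For $x\in\overline P$, let
$S(x)=\{j:|f_j(x)|=r_j\}$.

\begin{definition}
The polyhedron $P$ is \emph{non-degenerate} if, at every $x\in\overline P$, the
differentials $df_j$, $j\in S(x)$, are linearly independent over $\CC$.
\end{definition}

Bounded domains of this kind are known as generic analytic polyhedra; see
\cite{Zimmer}. Sard's theorem alone does not provide them, since a real torus
may meet a complex hypersurface in a stable way. We use instead the dominant
monomial argument from the theory of amoebas \cite{GKZ}.

\begin{lemma}\label{lem.nondeg}
For every $R>0$ there is a non-degenerate polyhedron with all $r_j>R$.
\end{lemma}

\begin{proof}
Let $S\subset\{1,\dots,N\}$ be non-empty, and let $C_S\subset X$ be the set
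where the differential of $f_S=(f_j)_{j\in S}:X\to\CC^S$ is not onto. We claim
that $f_S(C_S)$ is constructible. In the algebraic case this is Chevalley's
theorem. In the homogeneous case, $C_S$ is a closed invariant analytic set. By
Remmert's theorem $\Psi(C_S)$ is an analytic cone, and so it is algebraic by
Chow's theorem. Its projection $f_S(C_S)$ is therefore constructible.

By Sard's theorem, $f_S(C_S)$ has measure zero. Hence it lies in the zero set
of a non-zero polynomial $q_S$ on $\CC^S$.

Choose $a_1,\dots,a_N>0$ linearly independent over $\mathbb Q$, and set
$r_j=e^{sa_j}$. On the torus $\{|z_j|=r_j,\ j\in S\}$, the monomial $z^\nu$ has
modulus $e^{s\langle a,\nu\rangle}$, and the numbers $\langle a,\nu\rangle$ are
distinct. For large $s$, one term of $q_S$ thus exceeds in modulus the sum of
all the others, and $q_S$ has no zero on the torus. There are finitely many
sets $S$, so every large $s$ will do.
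\end{proof}

\subsection{The metric on a polyhedron}
On the punctured unit disc write $\rho=-\log|z|$ and $\theta=\arg z$. Fix a
smooth function $p\ge0$ on the unit disc which is a non-decreasing function of
$|z|$, vanishes for $|z|\le1/2$, and equals $1/\rho$ for $\rho\le\rho_0$, where
$\rho_0>0$ is small. Let $u$ be the function with $u(0)=0$ and
$du=p\,d\log|z|$. Then $u\ge0$ and $dd^cu=dp\wedge d\theta\ge0$. For
$\rho\le\rho_0$ we have $u=-\log\rho+\mathrm{const}$, and the metric of $dd^cu$
is the hyperbolic metric $(d\rho^2+d\theta^2)/\rho^2$.

We write $p_j,\rho_j,\theta_j$ for the values of $p,\rho,\theta$ at $f_j/r_j$.
Given an admissible form $\omega$, we define
\begin{equation}\label{eq.def}
 \varphi_X=\frac{|\Psi|^2}{4},\qquad
 \varphi_P=\varphi_X+\sum_j u(f_j/r_j),\qquad
 \omega_P=\omega+dd^c\varphi_P .
\end{equation}
Since $\omega_P\ge\omega_X$, this is a K\"ahler form on $P$. Its metric is
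denoted by $g_P$.

\begin{proposition}\label{prop.lie}
Let $P$ be non-degenerate. Then $\overline P$ is a manifold with corners, and
\[
 \VV=\{\xi\in\Gamma(T\overline P):\ \xi f_j=0\text{ on }\{|f_j|=r_j\}
 \text{ for all }j\}
\]
is a Lie structure at infinity on $P$. The metric $g_P$ extends to a smooth
positive definite metric on the bundle $A$, and it has bounded geometry.
\end{proposition}

\begin{proof}
Let $x\in\overline P$ and $S=S(x)$. Complete the functions $\log f_j$, $j\in S$,
to holomorphic coordinates near $x$, and let $y=(y_a)$ be the real and
imaginary parts of the added coordinates. In the coordinates
$(\rho_j,\theta_j,y)$, the set $\overline P$ is given by $\rho_j\ge0$, $j\in S$.
The module $\VV$ is freely generated there by
\begin{equation}\label{eq.frame}
 \rho_j\partial_{\rho_j},\quad \rho_j\partial_{\theta_j}\quad(j\in S),
 \qquad \partial_{y_a}.
\end{equation}
The only non-zero brackets of these fields are
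$[\rho_j\partial_{\rho_j},\rho_j\partial_{\theta_j}]=\rho_j\partial_{\theta_j}$.
This proves the first assertion.

Near $x$ we have
\begin{equation}\label{eq.metric}
 g_P=g_0+\sum_{j\in S}\frac{d\rho_j^2+d\theta_j^2}{\rho_j^2},
\end{equation}
where $g_0$ is a smooth Riemannian metric on a full neighbourhood of $x$ in $X$.
The matrix of $g_P$ in the frame \eqref{eq.frame} is smooth up to the boundary.
At $x$ it is the direct sum of an identity matrix and the matrix
$g_0(\partial_{y_a},\partial_{y_b})$, so it is positive definite.
Theorem \ref{thm.ALN} gives completeness and the bounds on $\nabla^kR$.

Positivity of the injectivity radius holds for all Lie structures at infinity
\cite{Bui}, but here it can be seen directly. For $x'\in P$ close to $x$, use the
coordinates
\[
 \frac{\rho_j-\rho_j(x')}{\rho_j(x')},\qquad
 \frac{\theta_j-\theta_j(x')}{\rho_j(x')},\qquad y-y(x').
\]
They identify a neighbourhood of $x'$ in $P$ with a Euclidean ball of fixed
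radius. By \eqref{eq.metric}, the metric on this ball is uniformly positive,
with uniformly bounded coefficients and derivatives. Hence the lengths of the
geodesic loops at $x'$ have a uniform positive lower bound. We conclude by the
compactness of $\overline P$ and Klingenberg's lemma.
\end{proof}

\section{Symplectic geometry of the polyhedra}\label{sec.symp}

We now show that a large polyhedron is symplectomorphic to the whole manifold.
The argument adapts to non-exact forms the uniqueness of the completion of a
Liouville domain \cite{EG,CE}.

\subsection{Critical points at infinity}

\begin{lemma}\label{lem.crit}
There is $R_0>0$ with the following property. Suppose that $|\Psi(x)|\ge R_0$,
that $b_1,\dots,b_N\ge0$, and that $b_j=0$ whenever $|f_j(x)|<R_0$. Then
\begin{equation}\label{eq.crit}
 d|\Psi|^2+\sum_jb_j\,d|f_j|^2\neq0\quad\text{at }x.
\end{equation}
\end{lemma}

\begin{proof}
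In the homogeneous case, the left side is positive on the tangent vector of the
curve $t\mapsto e^tx$.

In the algebraic case, regard $X$ as a semialgebraic submanifold of a Euclidean
space. Suppose that the property fails for every value $R$ of $R_0$. The triples
$(R,x,b)$ for which it fails form a semialgebraic set. By semialgebraic choice
and the monotonicity theorem \cite{vdD}, there is a semialgebraic curve
$R\mapsto(x(R),b(R))$ of counterexamples, of class $C^1$ for large $R$.

A semialgebraic function that tends to $+\infty$ has positive derivative for
large $R$. This applies to $|\Psi(x(R))|^2$. For each $j$, either $b_j(R)=0$ for
all large $R$, or $b_j(R)>0$ for all large $R$. In the second case
$|f_j(x(R))|\ge R$, so $|f_j(x(R))|^2$ also has positive derivative eventually.
The left side of \eqref{eq.crit} is therefore positive on $x'(R)$ for large $R$,
a contradiction.
\end{proof}

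\subsection{The symplectomorphism}
Fix $R\ge R_0$ and a non-degenerate polyhedron $P$ with all $r_j>2R$. Put
$B=\{|\Psi|<R\}$. Let $(M,\varphi)$ denote either $(X,\varphi_X)$ or
$(P,\varphi_P)$. In both cases $\varphi\ge0$ is a proper function on $M$, and
$B=\{\varphi<R^2/4\}$. On $B$ the two functions $\varphi$ agree. By
Lemma \ref{lem.crit}, $\varphi$ has no critical point outside $B$.

For $t\ge1$ consider the K\"ahler forms $\omega_t=\omega+t\,dd^c\varphi$ on $M$,
with metrics $g_t$. Let $\kappa_t$ be the flow of the time-dependent vector field
$Y_t=-\nabla^{g_t}\varphi$, with $\kappa_1=\mathrm{id}$.

\begin{lemma}\label{lem.flow}
For every $t\ge1$, the map $\kappa_t$ is a diffeomorphism of $M$, and
$\kappa_t^*\omega_t=\omega_1$. Every trajectory eventually enters $B$ and then
stays there.
\end{lemma}

\begin{proof}
The function $\varphi$ is the pull-back under $\Psi$ of a strictly
plurisubharmonic function $\tilde\varphi$, defined on $\CC^N$ or on a polydisc.
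Let $\tilde g$ be the metric of $dd^c\tilde\varphi$. As $\omega\ge0$, we have
$g_t\ge\Psi^*\tilde g$, and hence
$|d\varphi|_{g_t}\le|d\tilde\varphi|_{\tilde g}\circ\Psi$. On $\CC^N$ we have
$|d\tilde\varphi|^2_{\tilde g}=\tilde\varphi$. On the polydisc
$|d\tilde\varphi|_{\tilde g}$ is bounded, because $du=-d\rho/\rho$ has
hyperbolic length one. In both cases, along a trajectory,
\[
 0\le-\frac{d\varphi}{dt}=|d\varphi|^2_{g_t}\le C(1+\varphi).
\]
Since $\varphi$ is proper, Gronwall's inequality shows that trajectories exist,
forwards and backwards, on every bounded subinterval of $[1,\infty)$. So
$\kappa_t$ is a diffeomorphism. The identity $\iota_{Y_t}\omega_t=-d^c\varphi$
gives $\frac{d}{dt}\kappa_t^*\omega_t=0$.

The set $B$ is forward invariant because $\varphi$ decreases. A trajectory that
never entered $B$ would stay in a compact set without critical points, on which
$|d\varphi|^2_{g_1}\ge\delta>0$. But $\omega\ge0$ also gives $g_t\le tg_1$. We
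would then have $d\varphi/dt\le-\delta/t$ for all $t\ge1$, which contradicts
$\varphi\ge0$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $(X,\Psi)$ be algebraic or homogeneous, let $\omega$ be admissible, and let
$K\subset X$ be compact. There are a non-degenerate polyhedron $P\supset K$ and a
symplectomorphism
\[
 \Theta:(P,\omega_P)\longrightarrow(X,\omega_X)
\]
that is the identity on $K$. In particular, $\omega_X$ has a compatible
integrable complex structure, equal to $I$ on $K$, whose metric comes from a Lie
structure at infinity and has bounded geometry.

If the pair is homogeneous and $\omega$ is $S^1$-invariant, then $\Theta$ is
$S^1$-equivariant.
\end{theorem}

\begin{proof}
Choose $R\ge R_0$ with $K\subset B$, and choose $P$ as above, using
Lemma \ref{lem.nondeg}. Let $\kappa^X_t$ and $\kappa^P_t$ be the two flows. For
$x\in P$, take $t$ with $\kappa_t^P(x)\in B$, and set
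\[
 \Theta(x)=(\kappa_t^X)^{-1}\bigl(\kappa^P_t(x)\bigr).
\]
The two vector fields $Y_t$ agree on $B$, and $B$ is forward invariant for both.
Hence $\Theta(x)$ does not depend on $t$, and $\Theta$ is the identity on $B$.
One value of $t$ serves for all points near $x$, so $\Theta$ is smooth.
Exchanging the roles of $X$ and $P$ gives a smooth inverse. The two forms
$\omega_t$ agree on $B$, and so $\Theta^*\omega_X=\omega_P$ by
Lemma \ref{lem.flow}.

The complex structure $\Theta_*I$ has the stated properties by
Proposition \ref{prop.lie}. In the invariant case both flows commute with $S^1$.
\end{proof}

Applying this to Example \ref{ex.alg}, we obtain the following.

\begin{corollary}
Every smooth closed subvariety of $\CC^N\times\PP^M$, with the induced K\"ahler
form, is geometrically bounded.
\end{corollary}

\section{Geometry of K\"ahler quotients}\label{sec.quot}

The complex structure found in Theorem \ref{thm.main} is that of $P$, which is
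in general not biholomorphic to $X$. To return to $X$ we shall take a quotient
by a circle. The orbits of this circle become long and may wind around $P$, so
we must show that the quotient does not collapse.

For a holomorphic circle action, $V$ denotes the generator of
$s\mapsto e^{is}x$, and $E=-IV$. If the action extends to $\CC^*$, then $E$
generates $t\mapsto e^tx$. A \emph{moment map} for an invariant form $\omega$ is
a function $H$ with $\iota_V\omega=-dH$. When $\omega$ is K\"ahler,
$\nabla H=E$. For an invariant function $\varphi$, the form $dd^c\varphi$ has
the moment map $E\varphi$.

\subsection{Reduction and bounded geometry}

\begin{proposition}\label{prop.red}
Let $M$ be a K\"ahler manifold of bounded geometry, with a holomorphic isometric
circle action and a moment map $h$. Let $U\subset M$ be an invariant open set on
which $V\ne0$. Assume that there are constants $C_k$, $C$ and $\delta>0$ such
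that
\begin{enumerate}[(a)]
\item $|\nabla^kV|\le C_k|V|$ on $U$, for all $k\ge1$;
\item if $m\in U$, $|s|\le\pi$ and $d(m,e^{is}m)\le\delta$, then
$|s|\,|V(m)|\le C\,d(m,e^{is}m)$.
\end{enumerate}
Then the K\"ahler quotients $Z_\mu=h^{-1}(\mu)/S^1$ with $h^{-1}(\mu)\subset U$
have bounded geometry, with bounds independent of $\mu$. If $f$ is an invariant
function on $M$ with $\nabla^kf$ bounded for all $k\ge1$, the same holds for the
induced function on $Z_\mu$.
\end{proposition}

\begin{proof}
By (b) the action on $U$ is free. The level set $h^{-1}(\mu)$ is a closed
hypersurface of a complete manifold, so it is complete, and so is $Z_\mu$.

By (a), the unit field $\nu=V/|V|$ has bounded covariant derivatives of all
orders on $U$. The same is then true of the orthogonal projection $\Pi$ onto
$\cH=(\nu,I\nu)^\perp$. The field $I\nu$ is the unit normal of the level sets,
and $\cH$ is the horizontal bundle of the Riemannian submersion
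$h^{-1}(\mu)\to Z_\mu$. On horizontal lifts, the Levi-Civita connection of
$Z_\mu$ is $\Pi\nabla$.

Suppose that a covariant tensor on $Z_\mu$ lifts to $T|_{\cH}$, where $T$ is a
tensor on $U$. Its covariant derivative then lifts to
$\nabla(T\circ\Pi)|_{\cH}$, where $\Pi$ is inserted in every argument. By
induction, if $T$ is bounded with all its derivatives, so is the tensor on
$Z_\mu$, uniformly in $\mu$. We apply this to $T=df$ and to the curvature. By the
formulas of Gauss and O'Neill \cite{ONeill}, the curvature of $Z_\mu$ lifts to
the curvature of $M$ plus universal quadratic expressions in $\nabla\nu$ and
$I\nabla\nu$.

It remains to bound from below the length $\ell$ of a geodesic loop in $Z_\mu$.
We may assume that $\ell$ is small. Let $\gamma:[0,\ell]\to U$ be a unit speed
horizontal lift of the loop. Then $\Pi\gamma'=\gamma'$ and
$\Pi\nabla_{\gamma'}\gamma'=0$, so
$\nabla_{\gamma'}\gamma'=(\nabla_{\gamma'}\Pi)\gamma'$ is bounded. Write
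$m=\gamma(0)$ and $\gamma(\ell)=e^{is}m$ with $|s|\le\pi$. By (b), the number
$a=s|V(m)|$ satisfies $|a|\le C\ell$.

The point $\gamma(\ell)$ is also reached from $m$ by following $\nu$ for time
$a$, and this curve has bounded acceleration $\nabla_\nu\nu$. Normal coordinates
at $m$ exist on a ball of uniform radius and have uniformly bounded Christoffel
symbols. In these coordinates the two descriptions of $\gamma(\ell)$ give
\[
 \ell\,\gamma'(0)+O(\ell^2)=a\,\nu(m)+O(\ell^2).
\]
Taking the scalar product with $\gamma'(0)\perp\nu(m)$, we obtain
$\ell\le C'\ell^2$, with $C'$ independent of $\mu$ and of the loop. Klingenberg's
lemma completes the proof.
\end{proof}

\subsection{The circle action on a polyhedron}
Let $(X,\Psi)$ be homogeneous of weight $w$, and let $P$ be non-degenerate. Let
$\omega$ be admissible and $S^1$-invariant, with a moment map $H$. By
\eqref{eq.def}, a moment map for $\omega_P$ is
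\begin{equation}\label{eq.HP}
 H_P=H+E\varphi_P=H+\frac w2|\Psi|^2+w\sum_jp_j .
\end{equation}
It tends to $+\infty$ at the boundary of $P$. Put $Q=1+\sum_jp_j$. Norms and
distances in the next lemma refer to $g_P$.

\begin{lemma}\label{lem.V}
There are constants $C_k$, $C$ and $Q_0$ with the following properties.
\begin{enumerate}[(i)]
\item $|\nabla^kV|\le C_kQ$ for all $k\ge0$, and $Q\le C(1+|V|)$.
\item If $Q(x)\ge Q_0$, $|s|\le\pi/w$ and $d(x,e^{is}x)\le1$, then
$|s|\,|V(x)|\le C\,d(x,e^{is}x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to work near a point of $\overline P$, in the coordinates of
Proposition \ref{prop.lie}. There $p_j=1/\rho_j$ for $j\in S$, and the other
$p_j$ are bounded. Since $Vf_j=iwf_j$, we have
\[
 V=w\sum_{j\in S}\rho_j^{-1}\,(\rho_j\partial_{\theta_j})+V',
\]
where $V'$ is a combination of the $\partial_{y_a}$ with smooth coefficients.
Thus $V'$ and $\rho_j\partial_{\theta_j}$ are smooth local sections of $A$, and
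$d\log\rho_j$ is a smooth local section of $A^*$. By Theorem \ref{thm.ALN} all
three are bounded with all their derivatives. In particular
$|\nabla^k\rho_j^{-1}|\le C_k\rho_j^{-1}$, and the first estimate follows. The
second follows from \eqref{eq.metric}, which gives $|V|\ge w/\rho_j$ for
$j\in S$.

(ii) Choose $j$ with $p_j(x)$ maximal. If $Q_0$ is large, then
$\rho_j(x)<\rho_0/3$ and $Q(x)\le(N+1)p_j(x)$. Where $\rho_j\le\rho_0$ we have
$g_P\ge(d\rho_j^2+d\theta_j^2)/\rho_j^2$. Join $x$ to $e^{is}x$ by a minimizing
geodesic, of length $d\le1$. Along it $\log\rho_j$ changes by at most $1$, so
$\rho_j\le3\rho_j(x)$. Hence $\theta_j$ changes by at most $3d/p_j(x)$. On the
other hand, $f_j(e^{is}x)=e^{iws}f_j(x)$ and $|ws|\le\pi$. Therefore
$w|s|\le3d/p_j(x)$. Finally, $|V(x)|\le C_0(N+1)p_j(x)$ by (i).
\end{proof}

\section{Manifolds with a $\CC^*$-action}\label{sec.action}

We can now treat homogeneous pairs with their own complex structure, and with an
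arbitrary invariant K\"ahler form.

\subsection{Complete K\"ahler metrics}
The quotient by a product with $\CC^*$ used below is a variant of the K\"ahler
cut of Burns, Guillemin and Lerman \cite{BGL}.

\begin{theorem}\label{thm.kahler}
Let $(X,\Psi)$ be homogeneous, and let $\omega$ be an $S^1$-invariant K\"ahler
form with a moment map. Then the class $[\omega]$ contains an invariant K\"ahler
form $\omega'$ whose metric has bounded geometry. Its moment map $H'$ has
$\nabla^kH'$ bounded for all $k\ge1$. Moreover, for any non-degenerate
polyhedron $P$, we can choose $\omega'$ so that $(X,\omega')$ is equivariantly
symplectomorphic to $(P,\omega_P)$.
\end{theorem}

\begin{proof}
Give $\CC^*$, with coordinate $v=e^{t+i\tau}$, the flat form $dt\wedge d\tau$.
The product $M=P\times\CC^*$ has bounded geometry. Let the circle act by
$\lambda(x,v)=(\lambda x,\lambda^{-1}v)$. The generator is
$\widetilde V=V-\partial_\tau$, and $h=H_P-t$ is a moment map.

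We check the hypotheses of Proposition \ref{prop.red} with $U=M$. Condition (a)
follows from Lemma \ref{lem.V}(i) and $|\widetilde V|^2=1+|V|^2$. For (b), let
$m=(x,v)$, $|s|\le\pi$, and $d=d(m,e^{is}m)\le\min(1,\pi/w)$. The second factor
shows that $|s|\le d$. If $Q(x)\le Q_0$, then $|\widetilde V(m)|$ is bounded, and
we are done. Otherwise we apply Lemma \ref{lem.V}(ii). Thus $Z_0=h^{-1}(0)/S^1$
has bounded geometry. As $dt$ is parallel, the function induced by $t$ has
bounded derivatives of all positive orders.

The slice $\{\tau=0,\ t=H_P(x)\}$ meets each orbit in $h^{-1}(0)$ once. It
identifies $Z_0$ symplectically with $(P,\omega_P)$, and it identifies $t$ with
$H_P$. Next, the map $(x,v)\mapsto v\cdot x$ is an invariant holomorphic
submersion $M\to X$, and its differential has kernel spanned by $\widetilde V$
and $I\widetilde V$. It therefore induces a local biholomorphism $Z_0\to X$. On
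the slice this is the equivariant map
\[
 \Phi:P\to X,\qquad \Phi(x)=e^{H_P(x)}\cdot x .
\]

We claim that $\Phi$ is bijective. The preimages of $y\in X$ correspond to the
zeros of $F(t)=t-H_P(e^{-t}y)$. This function is defined on an interval
$(t_0,\infty)$, and $F'=1+|E|^2\ge1$. So $F\to+\infty$ as $t\to\infty$. If
$t_0=-\infty$, then likewise $F\to-\infty$ as $t\to t_0$. If $t_0$ is finite, the
same holds because $H_P\to+\infty$ at the boundary. Hence $F$ has exactly one
zero.

It follows that $\omega'=\Phi_*\omega_P$ is K\"ahler for $I$, and that
$(X,\omega')$ is isometric to $Z_0$. Its moment map is $H'=H_P\circ\Phi^{-1}$.
Finally, $\Phi$ is homotopic to the inclusion of $P$, so
$\Phi^*[\omega]=[\omega_P]=\Phi^*[\omega']$. Thus $[\omega']=[\omega]$.
\end{proof}

\subsection{Geometric boundedness}
We recall the monotonicity lemma \cite[Proposition 4.3.1]{Sikorav}. If $J$ is
geometrically bounded, there are $r_*,c_*>0$ with the following property. A
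compact connected non-constant $J$-holomorphic curve that passes through a point
$y$, and whose boundary avoids the open ball $B(y,r_*)$, has area at least $c_*$
in that ball.

\begin{theorem}\label{thm.equivariant}
Let $(X,\Psi)$ be homogeneous, and let $\omega$ be an $S^1$-invariant K\"ahler
form with moment map $H$. The following conditions are equivalent:
\begin{enumerate}
\item $H$ is proper.
\item There is an $S^1$-invariant geometrically bounded almost complex structure
compatible with $\omega$.
\item There is an $S^1$-equivariant diffeomorphism $\psi$ of $X$ such that
$J=\psi^*I$ is compatible with $\omega$, the metric $\omega(\cdot,J\cdot)$ has
bounded geometry, and $\nabla^kH$ is bounded in this metric for all $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $K=\{|\Psi|\le1\}$ is compact and invariant, and $V\ne0$ wherever
$\Psi\neq0$. The flow of $-E$ decreases $H$ and carries every point into $K$.
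Hence $H$ is bounded below.

(1)$\Longrightarrow$(3): For $0\le t\le1$, consider the K\"ahler forms
$\omega_t=\omega+t\,dd^c\varphi_X$, with metrics $g_t$ and moment maps
$H_t=H+tE\varphi_X\ge H$. Along a trajectory of $-\nabla^{g_t}\varphi_X$ we have
\[
 \frac{d}{dt}H_t=E\varphi_X-g_t(\nabla^{g_t}H_t,\nabla^{g_t}\varphi_X)=0,
\]
because $\nabla^{g_t}H_t=E$. So every trajectory stays in a sublevel set of $H$,
which is compact. As in Lemma \ref{lem.flow}, the flow from $t=0$ to $t=1$ is an
equivariant symplectomorphism $\kappa:(X,\omega)\to(X,\omega_X)$.

Take $P$ and $\Theta$ from Theorem \ref{thm.main}, and take $\Phi$ and $\omega'$
from Theorem \ref{thm.kahler}. Then $\psi=\Phi\circ\Theta^{-1}\circ\kappa$ is an
equivariant symplectomorphism $(X,\omega)\to(X,\omega')$. In particular
$H'\circ\psi-H$ is constant, and (3) follows.

(3)$\Longrightarrow$(2) is clear.

(2)$\Longrightarrow$(1): Let $J$ be as in (2), and let $D$ be the distance to
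$K$ in its metric. The function $D$ is invariant, proper and $1$-Lipschitz. Let
$x\in X$ with $d=D(x)>0$, and let $\gamma$ be the trajectory of $JV=-\nabla H$
starting at $x$. On the compact set $\{|\Psi|\ge1,\ D\le2d\}$ the length of
$\nabla H$ has a positive lower bound. Since $H$ is bounded below, $\gamma$
cannot remain in this set. So there is a time $T$ at which $D(\gamma(T))$ equals
$0$ or $2d$.

As $J$ is invariant, the cylinder $\theta+is\mapsto e^{i\theta}\gamma(s)$,
$0\le s\le T$, is $J$-holomorphic. Its area is $2\pi(H(x)-H(\gamma(T)))$. The
function $D$ is constant on each boundary circle, and the two values differ by
$d$. We can therefore find $\lfloor d/2r_*\rfloor$ disjoint balls of radius
$r_*$ that are centred on the cylinder and avoid its boundary. By monotonicity,
\[
 c_*\lfloor D(x)/2r_*\rfloor\le2\pi\bigl(H(x)-\inf H\bigr).
\]
Thus $H$ is proper.
\end{proof}

\begin{corollary}
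The moduli spaces of Higgs bundles, the quiver varieties and the resolutions of
Example \ref{ex.hom} are geometrically bounded for the K\"ahler forms given
there. As complex manifolds, they carry K\"ahler metrics of bounded geometry in
the same cohomology classes.
\end{corollary}

\subsection{Line bundles and semiample classes}
Let $Z$ be a connected compact K\"ahler manifold and $L$ a holomorphic line
bundle on $Z$. Recall that $L$ is \emph{semiample} if some positive power is
generated by global sections. It is \emph{nef} if $c_1(L)$ is a limit of K\"ahler
classes. Let $\pi:\Tot(L^{-1})\to Z$ be the total space of the dual bundle, with
the action of $\CC^*$ on the fibres. Sections that generate $L^m$ define a proper
map $\Psi$ on $\Tot(L^{-1})$, homogeneous of weight $m$.

We shall use the following case of the Duistermaat--Heckman theorem \cite{DH}.

\begin{lemma}\label{lem.DH}
Let $\eta$ be an invariant K\"ahler form on an open set of $\Tot(L^{-1})$ that
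meets each fibre in a disc centred at $0$, of finite or infinite radius. Then
$\eta$ has a moment map $h$ that vanishes on $Z$. If $h$ is unbounded on each of
these discs, then for every $\mu>0$ the quotient $h^{-1}(\mu)/S^1$ is
biholomorphic to $Z$. Its K\"ahler class is $[\eta|_Z]+2\pi\mu\,c_1(L)$.
\end{lemma}

\begin{proof}
The open set retracts equivariantly onto $Z$. Hence
$\eta=\pi^*(\eta|_Z)+d\lambda$ with $\lambda$ invariant, and we take
$h=\lambda(V)$. This function has positive derivative along each ray. So
$h^{-1}(\mu)$ is a copy of the circle bundle of $L^{-1}$, and $\pi$ induces the
required biholomorphism. On $h^{-1}(\mu)$ the form $\lambda/\mu$ is a connection
form. Its differential descends to a representative of
$-2\pi c_1(L^{-1})=2\pi c_1(L)$.
\end{proof}

\begin{theorem}\label{thm.semiample}
Let $L$ be semiample and let $\alpha$ be a K\"ahler class on $Z$. There are
constants $C_k$ and $c>0$ such that, for every $t\in(0,1]$, the class
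$c_1(L)+t\alpha$ contains a K\"ahler metric with
\[
 |\nabla^kR|\le C_k\,t^{-1-k/2}\quad(k\ge0),\qquad \inj\ge c\sqrt t .
\]
\end{theorem}

\begin{proof}
After rescaling, we must show that the classes $\alpha+s\,c_1(L)$, $s\ge0$,
contain metrics of uniformly bounded geometry. We may replace $L$ by a power and
assume that it is globally generated, so that $w=1$. Choose a K\"ahler form
$\omega_Z\in\alpha$. For $s\le2\pi$, add to $\omega_Z$ a multiple of a fixed
semi-positive form in $c_1(L)$; this is a compact family of metrics.

For $s\ge2\pi$, take $X=\Tot(L^{-1})$ and the admissible form
$\omega=\pi^*\omega_Z$, with $H=0$. Let $P$ be a non-degenerate polyhedron. By
\eqref{eq.HP} and Lemma \ref{lem.DH}, the quotient of $(P,\omega_P)$ at the level
$\mu=s/2\pi\ge1$ is $Z$, with a K\"ahler form in $\alpha+s\,c_1(L)$.

It remains to check the hypotheses of Proposition \ref{prop.red} for $M=P$ and
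$U=\{H_P>1/2\}$. For any $Q_1$, the set $\{H_P\ge1/2,\ Q\le Q_1\}$ is compact,
and the action on it is free. On such a set (a) and (b) hold by compactness. If
$Q_1$ is large, they hold where $Q\ge Q_1$ by Lemma \ref{lem.V}.
\end{proof}

\begin{remark}
The order $1/t$ is optimal whenever $Z$ contains a rational curve $C$ with
$L\cdot C=0$. Indeed, $C$ has area $t\,\alpha\cdot C$. By the Gauss equation and
the Gauss--Bonnet formula, the sectional curvature of any metric in the class is
somewhere at least $4\pi/(t\,\alpha\cdot C)$. Tosatti and Zhang \cite{TZ} use
such curves in the same way to bound from below the curvature of the
K\"ahler--Ricci flow.
\end{remark}

\begin{theorem}
If $L$ is semiample, then $\Tot(L^{-1})$ carries a K\"ahler metric of bounded
geometry. Conversely, if $\Tot(L^{-1})$ carries a complete K\"ahler metric with
bounded curvature and positive injectivity radius, then $L$ is nef.
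\end{theorem}

\begin{proof}
Let $\Psi$ be defined by sections that generate $L^m$. The function
$|\Psi|^{2/m}$ is the squared norm of a smooth Hermitian metric on $L^{-1}$. It
is plurisubharmonic, and strictly so along the fibres. Hence, for a K\"ahler form
$\omega_Z$ on $Z$, the form $\pi^*\omega_Z+dd^c|\Psi|^{2/m}$ is an invariant
K\"ahler form with a moment map. Theorem \ref{thm.kahler} applies.

Conversely, let $\omega$ be a K\"ahler form with the stated bounds. Each fibre of
$\pi$ is a properly embedded non-compact holomorphic curve. It passes through the
centres of infinitely many disjoint balls of radius $r_*$, so its area is
infinite by monotonicity. Let $\eta$ be the average of $\omega$ over $S^1$, and
let $h$ be the moment map of Lemma \ref{lem.DH}. Then $2\pi h(v)$ is the
$\eta$-area of the disc in the fibre bounded by the orbit of $v$. This disc is
invariant, so its $\eta$-area equals its $\omega$-area. Thus $h$ is unbounded on
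every fibre. By Lemma \ref{lem.DH}, the class $[\eta|_Z]+2\pi\mu\,c_1(L)$ is
K\"ahler for all $\mu>0$. Dividing by $\mu$ and letting $\mu\to\infty$ shows that
$L$ is nef.
\end{proof}

We do not know whether it is enough for $L$ to be nef.

\end{document}
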